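# A short proof of the twisting theorem for Hecke symmetries in dimension 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shishmarov and Skryabin proved that, in characteristic $\ne2$, a Hecke symmetry on a 3-dimensional space whose $R$-symmetric algebra is a twisted polynomial algebra is obtained by twisting from a Hecke symmetry whose $R$-symmetric algebra is the polynomial algebra itself. We give a short self-contained proof which is valid over every field. It uses linear algebra and the fact that a plane cubic contains at most three lines.

## Introduction

A Hecke symmetry $R$ on a vector space $V$ determines a quadratic algebra $\mathbb S(V,R)$, and the flip of tensor factors gives the symmetric algebra $\mathbb S(V)$ [3]. For $\dim V=3$ and characteristic $\ne2$, Skryabin [6] found all $R$ with $\mathbb S(V,R)=\mathbb S(V)$. Shishmarov and Skryabin [4] reduced to that classification the case where $\mathbb S(V,R)$ is the twist of $\mathbb S(V)$ by an operator $\zeta\in GL(V)$. Their main theorem says that $R$ then commutes with $\zeta\otimes\zeta$. We reprove it here, and remove the restriction on the characteristic.

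The framework is that of [4] and [6]. The operator $R$ and its conjugate by $\zeta\otimes\zeta$ are encoded in two families of linear forms $\ell_{xy}$ and $\ell'_{xy}$, and the braid equation yields an identity between them. This identity, formula (2.6) below, is proved for $\zeta=\mathrm{Id}$ in [6, Lemma 2.2] and is stated in general in the remark following [4, Lemma 2.1]. The proof in [4] uses only its special case $z=y$. It then needs nine lemmas on linear relations between polynomial maps and on their common divisors, and a separate four-step argument to pass from pointwise to global proportionality of the two families. For the parameter $q=-1$ it also invokes [5, Theorem 3.8].

The new step is to restrict the full identity to the plane $\operatorname{Ker}\ell_{xx}$. If $\ell_{xx}(x)\ne0$, this shows that $y\mapsto\ell_{xy}$ is bijective and that a fixed nonzero cubic form vanishes on that plane. The plane therefore cannot vary with $x$, and the proportionality of the two families follows. A direct symmetry argument handles $q=-1$. No result of the cited papers is used in the proof.

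## 1. Twists of the symmetric algebra and of Hecke symmetries

Let $V$ be a finite-dimensional vector space over a field $\Bbbk$. We omit the sign $\otimes$ between vectors, and denote by $\mathrm{Alt}_2\subset V^{\otimes2}$ the span of the tensors $[x,y]=xy-yx$. An operator $Z$ on $V^{\otimes2}$ gives operators $Z_1=Z\otimes\mathrm{Id}$ and $Z_2=\mathrm{Id}\otimes Z$ on $V^{\otimes3}$.

A *Hecke symmetry* with parameter $0\ne q\in\Bbbk$ is an operator $R$ on $V^{\otimes2}$ such that $(R-q)(R+1)=0$ and $R_1R_2R_1=R_2R_1R_2$. In terms of $Y=q-R$ this pair of conditions reads

$$Y^2=(q+1)Y,\qquad Y_1Y_2Y_1-qY_1=Y_2Y_1Y_2-qY_2. \tag{1.1}$$

The *$R$-symmetric algebra* $\mathbb S(V,R)$ is the quotient of the tensor algebra of $V$ by the ideal generated by $\operatorname{Im}Y$.

Let $\zeta\in GL(V)$. The *twisted algebra* $\mathbb S(V)_\zeta$ is the space $\mathbb S(V)$ with the product $a\cdot b=a\,\zeta^n(b)$ for $a$ of degree $n$ [1, section 8]. Its space of quadratic relations is $(\zeta\otimes\mathrm{Id})(\mathrm{Alt}_2)$. When a Hecke symmetry $R$ commutes with $\zeta\otimes\zeta$, its *twist* is the operator

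$$R_\zeta=(\zeta\otimes\mathrm{Id})\,R\,(\zeta^{-1}\otimes\mathrm{Id})$$

(see [2], [4]). The following is [4, Theorem 1.1] without the hypothesis $\operatorname{char}\Bbbk\ne2$.

**Theorem 1.1.** *Let $\Bbbk$ be any field, $\dim V=3$ and $\zeta\in GL(V)$. Suppose that $R$ is a Hecke symmetry on $V$ for which $\mathrm{Id}_V$ extends to an algebra isomorphism $\mathbb S(V,R)\cong\mathbb S(V)_\zeta$. Then $R$ commutes with $\zeta\otimes\zeta$, and $R=\widetilde R_\zeta$ for a Hecke symmetry $\widetilde R$ with $\mathbb S(V,\widetilde R)=\mathbb S(V)$.*

We will use the hypothesis only in the form

$$\operatorname{Im}Y=(\zeta\otimes\mathrm{Id})(\mathrm{Alt}_2). \tag{1.2}$$

In section 2 the commutation of $R$ with $\zeta\otimes\zeta$ is restated as an equality $X'=X$ of two operators, and the identities they satisfy are derived. Section 3 shows that $X'=cX$ for a scalar $c$, and then that $c=1$. This division into two steps is the same as in [4, Lemma 2.6].

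## 2. Preparation for the proof

From now on $V$, $\zeta$ and $R$ are as in Theorem 1.1. Put

$$X=(\zeta^{-1}\otimes\mathrm{Id})\,Y\,(\zeta\otimes\mathrm{Id}),\qquad X'=(\zeta\otimes\zeta)^{-1}X\,(\zeta\otimes\zeta). \tag{2.1}$$

Since $\zeta\otimes\mathrm{Id}$ commutes with $\zeta\otimes\zeta$, the operator $R$ commutes with $\zeta\otimes\zeta$ if and only if $X'=X$.

**Lemma 2.1.** *Both $X$ and $X'$ have image $\mathrm{Alt}_2$ and act on $\mathrm{Alt}_2$ as the scalar $q+1$. Moreover,*

$$X'_1X_2X'_1-qX'_1=X_2X'_1X_2-qX_2. \tag{2.2}$$

*Proof.* The images are given by (1.2) and the stability of $\mathrm{Alt}_2$ under $\zeta\otimes\zeta$. Being conjugate to $Y$, both operators satisfy $Z^2=(q+1)Z$, so they act on their image as $q+1$. For $G=\zeta^2\otimes\zeta\otimes\mathrm{Id}$ we have $G^{-1}Y_1G=X'_1$ and $G^{-1}Y_2G=X_2$. Hence (2.2) follows from (1.1). $\square$

Denote by $A$ the common value of the two sides of (2.2).

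Fix a nonzero alternating trilinear form $\omega$ on $V$. The rule $\langle x,[a,b]\rangle=\omega(x,a,b)$ defines a nondegenerate pairing $V\times\mathrm{Alt}_2\to\Bbbk$. The linear forms $\ell_{xy},\ell'_{xy}\in V^*$ of [4] are given by

$$\ell_{xy}(z)=\langle x,X(yz)\rangle,\qquad \ell'_{xy}(z)=\langle x,X'(yz)\rangle. \tag{2.3}$$

These expressions are trilinear in $x,y,z$, and they determine $X$ and $X'$. By (2.1),

$$\ell'_{xy}(z)=(\det\zeta)^{-1}\,\ell_{\zeta(x)\zeta(y)}\bigl(\zeta(z)\bigr). \tag{2.4}$$

Pairing $x$ with the equality $X[x,y]=(q+1)[x,y]$, and doing the same for $X'$, we obtain

$$\ell_{xy}(x)=\ell_{xx}(y),\qquad \ell'_{xy}(x)=\ell'_{xx}(y). \tag{2.5}$$

For linear forms $\xi,\eta$ we write $(\xi\wedge\eta)(u,v)=\xi(u)\eta(v)-\xi(v)\eta(u)$. The next lemma is proved by the comparison of coefficients used in [4] and [6].

**Lemma 2.2.** *For all $x,y,z,u,v\in V$,*

$$(\ell_{xy}\wedge\ell'_{xz}-\ell_{xx}\wedge\ell'_{yz})(u,v)=q\,\omega(x,y,z)\,\omega(x,u,v). \tag{2.6}$$

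*Proof.* Both sides vanish when $x$ and $y$ are linearly dependent. Otherwise choose a basis $e_1=x$, $e_2=y$, $e_3$ with $\omega(e_1,e_2,e_3)=1$. By (2.3),

$$X(ab)=\ell_{e_1a}(b)\,[e_2,e_3]+\ell_{e_2a}(b)\,[e_3,e_1]+\ell_{e_3a}(b)\,[e_1,e_2],$$

and similarly for $X'$.

The tensor $w=zuv-zvu$ lies in $V\otimes\mathrm{Alt}_2=\operatorname{Im}X_2$. By (2.2),

$$X_2X'_1w-qw\in\operatorname{Im}A\subset\operatorname{Im}X'_1=\mathrm{Alt}_2\otimes V.$$

So the monomial $e_3e_3e_2$ has the same coefficient in $X_2X'_1w$ and in $qw$.

The terms of $X'(zu)$ beginning with $e_3$ add up to $e_3\otimes\bigl(\ell'_{yz}(u)\,x-\ell'_{xz}(u)\,y\bigr)$, and the coefficient of $e_3e_2$ in $X(av)$ is $-\ell_{xa}(v)$. Thus the coefficient of $e_3e_3e_2$ in $X_2X'_1(zuv)$ is

$$\ell'_{xz}(u)\,\ell_{xy}(v)-\ell'_{yz}(u)\,\ell_{xx}(v).$$

Subtracting the same expression with $u$ and $v$ interchanged gives the negative of the left side of (2.6). The coefficient of $e_3e_3e_2$ in $qw$ is $-q\,\omega(x,y,z)\,\omega(x,u,v)$, and (2.6) follows. $\square$

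The cases $z=x$ and $z=y$ of (2.6) are

$$\ell_{xy}\wedge\ell'_{xx}=\ell_{xx}\wedge\ell'_{yx}, \tag{2.7}$$

$$\ell_{xy}\wedge\ell'_{xy}=\ell_{xx}\wedge\ell'_{yy}. \tag{2.8}$$

## 3. The proof

Conditions (1.1) and (1.2) persist under extension of scalars, and the equality $X'=X$ can be checked after such an extension. In proving it we may therefore assume that $\Bbbk$ is algebraically closed. Consider the cubic forms

$$f(x)=\ell_{xx}(x),\qquad f'(x)=\ell'_{xx}(x).$$

By (2.4), either both are zero or both are nonzero.

**Proposition 3.1.** *If $f=0$, then $X'=X$.*

*Proof.* The coefficient of $t$ in $f'(x+ty)$ is zero, so $\ell'_{yx}(x)=-2\ell'_{xx}(y)$ by (2.5). Evaluate (2.7) at the pair $(x,y)$. Using (2.5) and $f=f'=0$, we get

$$\ell_{xx}(y)\,\ell'_{xx}(y)=-\ell_{xx}(y)\,\ell'_{yx}(x)=2\,\ell_{xx}(y)\,\ell'_{xx}(y).$$

Thus the product of the polynomial functions $\ell_{xx}(y)$ and $\ell'_{xx}(y)$ on $V\times V$ is zero. One of them is then zero, and by (2.4) both are.

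In view of (2.5), the trilinear form $\ell_{xy}(z)$ vanishes whenever $y=x$ or $z=x$. It is therefore alternating, and equals $\mu\omega$ for some $\mu\in\Bbbk$. This means that $X(yz)=\mu[y,z]$, and such an operator commutes with $\zeta\otimes\zeta$. $\square$

The main step is the following lemma.

**Lemma 3.2.** *Let $x\in V$ satisfy $f(x)\ne0$, and let $H=\operatorname{Ker}\ell_{xx}$. Then:*

(i) *the linear map $L_x:V\to V^*$, $y\mapsto\ell_{xy}$, is bijective;*

(ii) *$\ell'_{xx}$ vanishes on $H$;*

(iii) *$f'$ vanishes on $H$.*

*Proof.* We have $V=\Bbbk x\oplus H$, so $H$ has a basis $u,v$ with $\omega(x,u,v)=1$. Since $\ell_{xx}$ vanishes at $u$ and $v$, identity (2.6) becomes

$$(\ell_{xy}\wedge\ell'_{xz})(u,v)=q\,\omega(x,y,z)\qquad\text{for all }y,z\in V. \tag{3.1}$$

If $\ell_{xy}|_H=0$, then $\omega(x,y,z)=0$ for all $z$, that is, $y\in\Bbbk x$. As $\ell_{xx}\ne0$, the map $L_x$ is injective, which proves (i).

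By (i), the restrictions $\ell_{xy}|_H$ run through all of $H^*$. Taking $z=x$ in (3.1) shows that each of them has zero wedge product with $\ell'_{xx}|_H$. Since $\dim H=2$, this proves (ii).

Let $y\in H$. By (2.5) and (ii), both $\ell_{xy}$ and $\ell'_{xy}$ vanish at $x$. Evaluating (2.8) at $(x,y)$ now gives

$$0=f(x)f'(y)-\ell_{xx}(y)\,\ell'_{yy}(x)=f(x)f'(y),$$

which proves (iii). $\square$

**Proposition 3.3.** *If $f\ne0$, then $X'=cX$ for some $c\in\Bbbk$.*

*Proof.* The set $O=\{x\in V\mid f(x)\ne0\}$ is Zariski dense in $V$. The nonzero cubic form $f'$ vanishes on at most three planes in $V$, since each such plane is the kernel of a linear factor of $f'$. By Lemma 3.2(iii), $O$ is covered by the closed sets $\{x\mid \ell_{xx}|_H=0\}$, where $H$ runs through these planes. As $V$ is irreducible, one of these sets is all of $V$.

So there is a plane $H$ on which every $\ell_{xx}$ vanishes. By Lemma 3.2(ii), $\ell'_{xx}$ vanishes on $H$ for $x\in O$, and hence for all $x$. All the forms $\ell_{xx}$ and $\ell'_{yy}$ thus lie in the one-dimensional annihilator of $H$, and (2.8) yields

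$$\ell_{xy}\wedge\ell'_{xy}=0\qquad\text{for all }x,y\in V. \tag{3.2}$$

We now use an elementary fact twice. Suppose that $\alpha,\beta:V\to W$ are linear maps, $\alpha$ is injective, and $\alpha(v),\beta(v)$ are linearly dependent for every $v$. Then $\beta$ is a scalar multiple of $\alpha$. Indeed, $\alpha^{-1}\beta$ is a well-defined operator on $V$ having every nonzero vector as an eigenvector.

For any $x\in V$, let $L_x,L'_x:V\to V^*$ send $y$ to $\ell_{xy}$ and $\ell'_{xy}$ respectively. For $x\in O$, the fact applies to $L_x$ and $L'_x$ by (3.2) and Lemma 3.2(i). So $L_x$ and $L'_x$ are linearly dependent for $x\in O$, and by density for all $x$.

The linear map $x\mapsto L_x$ is injective, because $L_x=0$ means that $x$ is orthogonal to $\operatorname{Im}X=\mathrm{Alt}_2$. Applying the fact to $x\mapsto L_x$ and $x\mapsto L'_x$, we find $c\in\Bbbk$ with $L'_x=cL_x$ for all $x$. By (2.3), $X'=cX$. $\square$

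**Lemma 3.4.** *If $X'=cX$, then $c=1$.*

*Proof.* Restriction to $\mathrm{Alt}_2$ gives $c(q+1)=q+1$, so we may assume that $q=-1$. Then $X$ and $X'$ annihilate $\mathrm{Alt}_2$, and (2.2) reads

$$A=c\,(cX_1X_2X_1+X_1)=cX_2X_1X_2+X_2. \tag{3.3}$$

The nonzero tensor $t=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,e_{\pi(1)}e_{\pi(2)}e_{\pi(3)}$, formed from any basis of $V$, lies in both $\mathrm{Alt}_2\otimes V$ and $V\otimes\mathrm{Alt}_2$. Hence $X_1t=0$ and $t=X_2w$ for some $w$. The last expression in (3.3) gives $Aw=t$, so $A\ne0$.

Let $P$ be the flip $xy\mapsto yx$, and let $\sigma=P_1P_2P_1$ be the reversal $xyz\mapsto zyx$. We have $XP=X$ and $PX=-X$. The two expressions in (3.3) show that $AP_i=A$ and $P_iA=-A$ for $i=1$ and $i=2$ respectively. Therefore $\sigma A\sigma=-A$.

On the other hand, $PXP=-X$ implies $\sigma X_1\sigma=-X_2$ and $\sigma X_2\sigma=-X_1$. Conjugating the first expression in (3.3) gives

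$$\sigma A\sigma=-c\,(cX_2X_1X_2+X_2)=-cA.$$

Since $A\ne0$, we conclude that $c=1$. $\square$

*Proof of Theorem 1.1.* Propositions 3.1 and 3.3 and Lemma 3.4 give $X'=X$, so $R$ commutes with $\zeta\otimes\zeta$. Return to the original field and put $\widetilde R=q-X$. By Lemma 2.1 with $X'=X$, the operator $X$ satisfies (1.1) and has image $\mathrm{Alt}_2$. Hence $\widetilde R$ is a Hecke symmetry with $\mathbb S(V,\widetilde R)=\mathbb S(V)$. It commutes with $\zeta\otimes\zeta$, and $R=\widetilde R_\zeta$ by (2.1). $\square$
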